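# High-Order Entropy-Encoded Strings in $O(1)$ Time, and When That Is Impossible

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show how to store a dynamic string $T[1..n]$ over an alphabet of size $\sigma$ in
$$\left(1+O\left(\frac{k\log\sigma+\log\log n}{\log n}\right)\right)\cdot nH_k(T)+n/\operatorname{polylog} n$$
bits, where $H_k$ is the $k$-th order empirical entropy and $k$ is at most a small constant times $\log_\sigma n$. Reads and writes take $O(1)$ worst-case time. Earlier constant-time representations, even static ones, had a redundancy that scales with the uncompressed size $n\log\sigma$. Each further $O(1)$ time shrinks our overhead geometrically, down to $O(\log\log n/\log n)$.

We also prove a cell-probe lower bound that nearly matches this tradeoff. In particular, constant-time access in $nH_k+o(n\log\sigma)$ bits is possible if and only if $k=o(\log_\sigma n)$. This restriction has accompanied constant-time solutions since 2006, but was known to be necessary only for parsing-based encodings.

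## 1 Introduction

A compressed string can replace an uncompressed one only if it can be used in the same way. We therefore want to store a string $T[1..n]$ over $\Sigma=[\sigma]$, $\sigma\ge2$, under two operations. A *read* returns $\Theta(\log_\sigma n)$ consecutive symbols, and a *write* overwrites up to that many.

In most data, a symbol is far easier to predict from the symbols before it than from its frequency alone. The usual space benchmark is thus the $k$-th order empirical entropy [Man01],
$$nH_k(T)=\sum_{s\in\Sigma^k}\sum_{a\in\Sigma}n_{sa}\log\frac{n_s}{n_{sa}},$$
where $n_{sa}$ counts the occurrences of $sa$ in $T$ and $n_s=\sum_a n_{sa}$.

For twenty years, the best general space bound with constant-time reads has been
$$nH_k(T)+O\left(n\log\sigma\cdot\frac{k\log\sigma+\log\log n}{\log n}\right)\tag{1}$$
bits [SG06, GN06, FV07]. This bound leaves two questions open.

First, can the redundancy be compressed too? If $k=1$, $\log\sigma=\log^{3/4}n$ and $H_1=\Theta(1)$, then (1) spends $n\sqrt{\log n}$ bits on a string of entropy $\Theta(n)$. Barbay et al. [BCGNN14] formulated the challenge of compressing the redundancy of sequence representations, and met it for $H_0$.

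Second, what happens at $k=\alpha\log_\sigma n$ for a constant $\alpha>0$? Compression to $nH_k+o(n\log\sigma)$ bits is still possible there, but (1) gives nothing. Gańczorz [Gań18, §6] pointed out this gap and asked for the time–space tradeoff.

**This paper: compressed redundancy in constant time.** Our first result answers the first question, and does so for dynamic strings. Throughout, $\delta=1/1000$.

**Theorem 1.1.** *Let $c\ge1$ be a constant and let $\sigma\le n^\delta$. There is a deterministic data structure that supports reads and writes in $O(1)$ worst-case time. At all times, and for all $0\le k\le\delta\log_\sigma n$ simultaneously, it occupies*
$$\left(1+O\left(\frac{k\log\sigma+\log\log n}{\log n}\right)\right)\cdot nH_k(T)+O(n/\log^c n)$$
*bits, where $T$ is the current string.*

For $k=o(\log_\sigma n)$, this is $(1+o(1))nH_k+o(n)$ bits. When $\sigma>n^\delta$, the only such order is $k=0$, which was handled by Blelloch, Hu, Kuszmaul, Li and Zhou [BHKLZ26]. Our constructions build on their ideas.

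If $k$ is given in advance, the overhead can be made much smaller.

**Theorem 1.2.** *Let $c\ge1$ be a constant, let $1\le k\le\delta\log_\sigma n$, and put $\rho=(\log_\sigma n)/k$. Let $\log\log n/\log n\le\varepsilon\le1/2$. There is a deterministic data structure that at all times occupies*
$$(1+O(\varepsilon))\cdot nH_k(T)+O(n/\log^c n)$$
*bits, and supports reads and writes in worst-case time $O(1+\log(1/\varepsilon)/\log\rho)$.*

For example, if $k\log\sigma\le\log^{0.99}n$, then constant time suffices for overhead $O(\log\log n/\log n)$. The term $k\log\sigma$ of (1) disappears.

We complement these results with a lower bound for static strings.

**Theorem 1.3.** *There is a constant $C$ with the following property. Consider the cell-probe model with word size $\log n\le w=O(\log n)$. Let $t\ge1$ and $b=k\lfloor\log\sigma\rfloor$ satisfy $Ct^4\log w\le b\le\log n$, and put $\theta=b/(2tw)$. Suppose that a data structure stores every $T\in\Sigma^n$ in at most $(1+\varepsilon)nH_k(T)+R$ bits, where $\varepsilon,R\ge0$.*

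*(a) If it returns any $k+1$ consecutive symbols with $t$ probes, then $\varepsilon+R/(n\log\sigma)\ge\theta^{Ct}$.*

*(b) If it returns any single symbol with $t$ probes, then $\varepsilon\ge\theta^{Ct}$ or $R\ge\theta^{Ct^3}n\log\sigma$.*

Together, the theorems locate the threshold for constant time exactly, and determine the tradeoff up to a factor of $\log\log(1/\varepsilon)$.

**Corollary 1.4.** *(i) Let $k\ge1$ and $\sigma\le n$. Constant-time access in $nH_k+o(n\log\sigma)$ bits is possible if and only if $k=o(\log_\sigma n)$. The impossibility holds even for retrieving one symbol of a static string.*

*(ii) With the parameters of Theorem 1.2, any data structure of $(1+O(\varepsilon))nH_k+O(n/\log n)$ bits has read time*
$$\Omega\left(1+\frac{\log(1/\varepsilon)}{\log\rho+\log\log(1/\varepsilon)}\right).$$

Thus Theorem 1.2 is optimal whenever $\rho\ge(\log\log n)^{\Omega(1)}$. For smaller $\rho$, we leave a gap of at most a factor $O(\log\log(1/\varepsilon))$. For $k>\delta\log_\sigma n$, we prove only lower bounds. We do not consider insertions, deletions, rank or select.

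### 1.1 Paper Overview

The key idea of [BHKLZ26] is to cut an array into blocks of about $\log n$ bits of *entropy*, and to index the blocks with tiny B-trees. Both the space overhead and the time to rebuild are then proportional to the compressed size. Between rebuilds, spare *placeholder* codewords absorb the drift in frequencies. We carry this plan over to strings with contexts in four steps.

**Section 3: Placeholder Codes Without a Distribution.** We build a code that consists of placeholders only. It competes with every distribution at once. The analysis can therefore choose a distribution after the fact, and the algorithm never has to compute an order-$k$ model.

**Section 4: Dynamic Parsing by Entropy.** We maintain a division of $T$ into $O(nH_k/\log n)+n/\operatorname{polylog} n$ phrases from a small dictionary. Constant factors do not matter here, so outdated statistics are good enough.

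**Section 5: Dynamic Strings in $O(1)$ Time.** Encoding the phrases with placeholders proves Theorem 1.1. Each phrase wastes about $k\log\sigma$ bits, because it is encoded without its context.

**Section 6: Dynamic Strings with Smaller Overhead.** To recover those bits, we encode each phrase given the contexts at *both* of its ends. These contexts form a shorter string, which we treat in the same way. The costs telescope, and only the top level pays for its contexts.

**Section 7: Lower Bounds.** The hard string lists the root-to-leaf paths of a labeled forest. With few probes, the labels on some level must be recoverable from two essentially disjoint parts of the memory, so they are paid for twice.

### 1.2 Prior Work

Sadakane and Grossi [SG06] first combined $H_k$ with constant-time reads. González and Navarro [GN06] and Ferragina and Venturini [FV07] gave simpler schemes achieving (1). Jansson, Sadakane and Sung [JSS12] added writes, using the fact that entropy changes slowly to re-encode in the background. Grossi, Raman, Rao and Venturini [GRRV13] obtained constant-time writes with essentially the bound (1). Self-indexes reach $k=\alpha\log_\sigma n$ [FMMN07], even with compressed redundancy [BCGNN14], but need superlogarithmic time to extract a symbol at that size.

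Pătraşcu [Păt08] and [BHKLZ26] treat zero-order entropy. Viola, Weinstein and Yu [VWY20] store walks on a fixed graph of constant size. They encode a subwalk given both of its endpoints, and we borrow that idea in Section 6. Our dictionary is a Tunstall-type code [Tun67], and such codes were used for static bit vectors in [JJORS14]. The calculation in Section 5 is a form of Ziv's inequality; see [KM99, Gań18].

On the negative side, Gańczorz [Gań19] showed that the $k\log\sigma$ term in (1) is necessary for a class of parsing-based encodings. Theorem 1.2 shows that general data structures can do better. The lower bound of Pătraşcu and Viola [PV10] for partial sums applies to walks on a cycle [VWY20], but gives only $n/\operatorname{polylog} n$ redundancy at constant time. Our proof follows their strategy of publishing cells one scale at a time. The recent tradeoffs for grammar-compressed strings [DK26] measure space up to constant or larger factors, so they do not address redundancy.

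## 2 Preliminaries

We use a word RAM with $\Theta(\log n)$-bit words and assume that $n$ is large. Space is the length of the memory prefix in use, and space bounds apply after initialization. Logarithms are binary, and $\tilde O$ hides $\operatorname{polylog} n$ factors.

An *order-$k$ model* $P$ assigns a distribution $P(\cdot\mid s)$ on $\Sigma$ to each $s\in\Sigma^k$. We write $P(p\mid s)$ for the probability that it emits the string $p$ after $s$. It is standard (see [Gag06]) that
$$nH_k(T)=\min_P\sum_{i>k}\log\frac1{P(T[i]\mid T[i-k..i-1])}.\tag{2}$$
In particular, $H_k$ is nonincreasing in $k$.

**Letters and chunks.** For the upper bounds, set
$$g=\lfloor(\log n)/20\rfloor,\qquad\lambda=\lceil\log\sigma\rceil,\qquad\ell=\lfloor g/\lambda\rfloor,\qquad G=\lceil\log^{2c+6}n\rceil.$$
Every $k\le\delta\log_\sigma n$ satisfies $k\lambda\le(\log n)/500$, and hence $k\le\ell$.

Group the symbols of $T$ into *letters* of $\ell$ symbols. There are at most $2^g$ distinct letters, and it suffices to support reading and writing one letter. Group the letters into *chunks* $X[0..G]$ of $G+1$ letters. The number $N$ of chunks satisfies $n/\operatorname{polylog} n\le N\le n/G$. We store each $X[0]$, and the suffix of $T$ after the last chunk, verbatim. This costs $O(n/\log^c n)$ bits.

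The following lemma is the tiny B-tree of [BHKLZ26, Lemma 3.2], with several copies placed in one memory by [LLYZ23, Remark 5.2].

**Lemma 2.1.** *One can maintain $J\le\operatorname{poly}(n)$ sets of keys from $[G]$, where each key carries a bit string of length $O(\log n)$. Insertions, deletions and predecessor queries, which return a key and its string, take $O(1)$ worst-case time. The space is the total length of the strings, plus $O(\log\log n)$ bits per key, plus $O(J\sqrt G\log^2n+\sqrt n)$ bits.*

We always have $J\le N\log n$, so the last term is $O(n/\log^c n)$.

## 3 Placeholder Codes Without a Distribution

A *codebook* encodes *items* $y\in[2^{3g}]$ in *contexts* $x\in[2^g]$. The call $\mathrm{Encode}(x,y)$ returns a codeword, which may differ from call to call. At any later time, $\mathrm{Decode}$ recovers $y$ from $x$ and the codeword, whose length it is told.

**Lemma 3.1.** *There is a codebook with $\tilde O(n^{1/5})$ space and initialization time, $O(1)$-time operations, and $O(\log n)$-bit codewords, that has the following property. Suppose that Encode has been called $Z\le n^2$ times. Choose any $m$ of these calls, with arguments $(x_i,y_i)$, and any $Q\ge0$ such that $\sum_yQ(y\mid x)\le1$ for all $x$. Then the $m$ codewords have total length at most*
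$$\sum_{i=1}^m\log\frac1{Q(y_i\mid x_i)}+O(m\log\log n+Z).$$

*Proof.* Keep a counter for each pair $(x,y)$. The $j$-th call on $(x,y)$ has *level* $i=\lfloor\log j\rfloor$. If $j=2^i$, we give $y$ the first unused placeholder $1,2,3,\dots$ belonging to $(x,i)$. The codeword consists of $i$, in a field of $O(\log\log n)$ bits, followed by the current placeholder of $y$ in binary. Placeholders are never reassigned, so one table indexed by context, level and placeholder decodes them. All tables have size $\tilde O(2^{4g})=\tilde O(n^{1/5})$.

Let $Z_x$ be the number of calls with context $x$. An item that owns a placeholder of $(x,i)$ accounts for at least $2^i$ of them. The placeholder used by the $j$-th call on $(x,y)$ is therefore at most $Z_x/2^i<2Z_x/j$. Its codeword has at most $\log(Z_x/j)+O(\log\log n)$ bits.

Suppose that $r$ of the chosen calls have arguments $(x,y)$, and write $q=Q(y\mid x)$, which we may assume is positive. These calls have distinct values of $j$. Since $(Z_xq)^r/r!\le e^{Z_xq}$, their terms $\log(Z_x/j)$ sum to at most
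$$\log\frac{Z_x^r}{r!}\le r\log\frac1q+Z_x\,q\log e.$$
Summed over all pairs $(x,y)$, the last term is at most $Z\log e$. ∎

## 4 Dynamic Parsing by Entropy

Let $f(a,a')$ count the pairs $(X[i-1],X[i])=(a,a')$ over all chunks and all $1\le i\le G$. Let $f(a)=\sum_{a'}f(a,a')$, and define
$$E=\sum_{a,a'}f(a,a')\log\frac{f(a)}{f(a,a')},\qquad\Phi=E/g+N.$$

A *parse* divides positions $1,\dots,G$ of every chunk into intervals, called *phrases*. Each phrase has an *identifier* in $[2^{3g}]$. For now, we keep the parse in an abstract container with two operations:

- A *lookup* returns the endpoints and identifier of the phrase covering a given position.
- A *splice* replaces at most two consecutive phrases of a chunk by at most three that cover the same positions.

**Lemma 4.1.** *Using $\tilde O(n^{1/5})$ bits outside the container, one can maintain a parse with the following properties.*

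1. *An identifier determines the content of its phrase, and yields any of its letters in $O(1)$ time. At any moment, a string has at most two identifiers.*
2. *Reading or writing a letter takes $O(1)$ time and $O(1)$ container operations.*
3. *There are always $O(\Phi)$ phrases.*
4. *Time is divided into epochs, each consisting of a preparation and then a sweep. During an epoch, $\Phi$ changes by at most a constant factor and there are $O(\Phi)$ splices. Every phrase present at the end of a sweep was created during that sweep. The preparation may include any additional $\tilde O(n^{1/5})$ work.*

### 4.1 The Dictionary

We first relate $\Phi$ to the entropy.

**Claim 4.2.** *For every $k\le\ell$, we have $\Phi\le nH_k(T)/g+N$. Writing a letter changes $\Phi$ by at most $200$.*

*Proof.* The quantity $E$ is the minimum cost of the counted pairs over all transition matrices on letters. One such matrix is $P(a'\mid\text{last $k$ symbols of }a)$, where $P$ attains (2). Its cost is a sub-sum of (2), so $E\le nH_k$.

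Next, write $E=\sum f(a)\log f(a)-\sum f(a,a')\log f(a,a')$. A write makes at most four unit changes to the counts in each sum. Each of them moves $E$ by at most $\log n+2$, and $8(\log n+2)/g\le200$. ∎

Given a snapshot of the counts $f$, its *dictionary* $D$ consists of the letter strings $a_1\cdots a_m$, with $1\le m\le G$, such that
$$\prod_{i=2}^m\frac{f(a_{i-1},a_i)}{f(a_{i-1})}\ge2^{-g},\tag{3}$$
where $0/0=0$. The dictionary contains every single letter and is closed under nonempty substrings. For fixed $m$ and $a_1$, the products sum to at most one. Hence $|D|\le G\,2^{2g}$.

### 4.2 Writes and Background Rebuilds

Each epoch replaces the previous dictionary $D$ by the dictionary $D'$ of the counts at the start of the epoch. An identifier is the parity of an epoch together with an index into that epoch's dictionary. A phrase is *old* or *new* according to whether its identifier refers to $D$ or $D'$.

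**Writes.** To write a letter, update the counts and split its phrase into the part before the letter, the written letter, and the part after it. Empty parts are dropped. The parts use the same dictionary as the original phrase, which is possible by the closure properties. This is one splice.

**Preparation.** First copy the counts. A write that is about to change a count not yet copied copies it beforehand; one parity bit per count records which have been copied. Then enumerate $D'$ in a trie, testing (3) exactly with integers of $\operatorname{polylog} n$ bits. Finally, tabulate:

- the letters of each string in $D'$, and the identifiers of its substrings;
- for each $p'\in D'$ and $p\in D$, the longest prefix $q$ of $p$, possibly empty, such that $p'q\in D'$, together with the identifier of $p'q$.

This takes $\tilde O(2^{4g})=\tilde O(n^{1/5})$ constant-time *steps*, and as many bits.

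**Sweep.** The sweep converts phrases from left to right. In one step, let $p$ be the leftmost old phrase.

1. If $p$ has a predecessor $p'$ in its chunk, move to $p'$ the longest prefix $q$ of $p$ with $p'q\in D'$.
2. If any of $p$ remains, make its first remaining letter a new phrase. We call this an *opening*. The rest of $p$, if any, stays old.

A step is one splice. The epoch ends when no old phrase remains, and the next epoch starts at that moment.

After each write, we run $3000$ steps of the current epoch, stopping early if it ends. Properties 1 and 2 are now immediate.

### 4.3 Counting Phrases

Let $E_0$ and $\Phi_0$ be the values at the start of an epoch, and let $u$ be the number of writes since then.

**Claim 4.3.** *The epoch has made at most $\Phi_0+2u$ openings.*

*Proof.* At most $N$ openings are the first in their chunk. Consider two consecutive openings in one chunk, at positions $i<i'$. The boundary before position $i$ survives the rest of the sweep. So, at the second opening, the phrase ending at $i'-1$ starts at or after $i$. By maximality of $q$, its extension by $X[i']$ is not in $D'$. Therefore $X[i..i']\notin D'$ at that moment.

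At most $2u$ of the intervals $[i,i']$ contain a position written during the epoch. In each of the others, the pairs of adjacent letters were present in the snapshot. Since (3) fails, they contribute more than $g$ to $E_0$. Different intervals use different pairs of positions, so there are at most $E_0/g$ such intervals. ∎

*Proof of Lemma 4.1.* We show by induction that each epoch starts with at most $4\Phi_0$ phrases. Initially, we build the dictionary and parse greedily. By the argument of Claim 4.3 with $u=0$, this gives at most $\Phi$ phrases.

A write adds at most two phrases. A sweep step never increases the number of old phrases, and it either makes an opening or decreases that number. Thus the sweep has made at most $(\Phi_0+2u)+(4\Phi_0+2u)$ steps. The preparation takes $\tilde O(n^{1/5})\le N\le\Phi_0$ steps. If the epoch has lasted for $u$ writes, then
$$3000(u-1)\le6\Phi_0+4u,$$
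and so $u\le\Phi_0/400$. By Claim 4.2, $\Phi$ stays in $[\Phi_0/2,\,3\Phi_0/2]$.

It follows that the epoch has $O(\Phi)$ splices, and never more than $5\Phi_0+4u=O(\Phi)$ phrases. The number of new phrases grows only through openings and writes. So the epoch ends with at most $\Phi_0+4u\le2\Phi_0\le4\Phi$ phrases, all of them new. This completes the induction and proves properties 3 and 4. ∎

## 5 Dynamic Strings in $O(1)$ Time

We now implement the container and prove Theorem 1.1.

**The container.** For each chunk, we store the phrases using Lemma 2.1, keyed by starting position. Whenever a phrase is created, we pass its identifier to Encode, with a fixed dummy context, and store the resulting codeword. We also store the phrase's right endpoint. Lookups and splices take $O(1)$ time.

**Retiring codebooks.** Each preparation initializes a fresh codebook. It serves all calls to Encode from the start of that epoch's sweep until the start of the next sweep. The initial parse has a codebook of its own. By Lemma 4.1(4), no codeword of the preceding codebook survives a sweep.

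Two codebooks therefore suffice, with one bit per phrase to choose between them. A codebook in use has received calls only in the current and previous epochs, so it has $Z=O(\Phi)$.

**Analysis of space.** Fix a moment and an order $k$, and let $P$ attain (2) for the current string. If identifier $y$ currently denotes the string $p$, put
$$Q(y)=\frac1{2G\sigma^k}\sum_{s\in\Sigma^k}P(p\mid s).$$
Put $Q(y)=0$ for unused identifiers. There are $G$ possible lengths and at most two identifiers per string, so $\sum_yQ(y)\le1$.

For a phrase $p$ that is preceded in $T$ by $s\in\Sigma^k$, we have
$$\log\frac1{Q(y)}\le\log\frac1{P(p\mid s)}+k\log\sigma+O(\log\log n).$$
Over all phrases, the first terms on the right sum to at most $nH_k(T)$. Apply Lemma 3.1 to each of the two codebooks, and add the overheads from Section 2 and Lemma 4.1. The total space is
$$nH_k(T)+O\big(\Phi\cdot(k\log\sigma+\log\log n)\big)+O(n/\log^c n).$$
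Since $\Phi\le nH_k(T)/g+N$ and $N\log n=O(n/\log^cn)$, Theorem 1.1 follows. ∎

## 6 Dynamic Strings with Smaller Overhead

To prove Theorem 1.2, we keep Lemma 4.1 and change the container. Set
$$B=\left\lfloor\frac{g}{3\,(k\lambda+\lceil\log(G+1)\rceil)}\right\rfloor,\qquad h=\lceil\log_B(1/\varepsilon)\rceil.$$
Then $B\ge2$ and $B=\Theta(\log n/(k\log\sigma+\log\log n))=\Omega(\sqrt\rho)$. Hence $h\le\log\log n$ and $h=O(1+\log(1/\varepsilon)/\log\rho)$. We will support lookups and splices in $O(h)$ time.

### 6.1 A Forest of Contexts

In each chunk, we keep an ordered forest with levels $0,\dots,h$. The nodes on level $0$ are the phrases. A node on a higher level has between $B$ and $2B$ children, except that the only node on a level may have fewer. Every node covers an interval $(i,i']$ of positions.

Let the *state* $s(i)$ be the last $k$ symbols of $X[i]$. A node $(i,i']$ on level $j$ has the context $(j,s(i),s(i'))$. If the node is a phrase, its item is its identifier. Otherwise, its item is $(s(i_1),\dots,s(i_m))$, where $i_1<\dots<i_m=i'$ are the right endpoints of its children. By the choice of $B$, contexts and items fit the ranges of Lemma 3.1.

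Each level of each chunk is stored using Lemma 2.1. A node stores:

- a codeword for its item in its context, and one bit naming the codebook;
- its right endpoint and those of its children, verbatim;
- on level $h$ only, the states $s(i)$ and $s(i')$, verbatim.

**Lookups.** Find the level-$h$ node covering the position. Its context is explicit, so we can decode its item. The list of its children's endpoints has at most $g$ bits, so a table lookup selects the correct child. The parent's context and item supply the child's context. Continuing downward takes $O(h)$ time.

**Splices.** First extend the splice so that it also removes and re-creates the next phrase in the chunk, if there is one. A node that mentions $s(i)$ covers position $i$ or $i+1$. So every node that mentions a changed state is now a removed phrase or an ancestor of one.

Then do the following for $j=1,\dots,h$.

1. Remove the parents of the nodes removed on level $j-1$. Also remove one adjacent node on level $j$, if the chunk has one.
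2. List the children of these nodes, substituting the new level-$(j-1)$ nodes for the removed ones.
3. If the list has $m$ entries, cut it into $\lceil m/(2B)\rceil$ nearly equal groups. These are the new nodes on level $j$.

If an adjacent node was removed, then $m\ge B$. Otherwise, the list is all of level $j-1$. In both cases the degree constraints are preserved.

Let $r_j$ and $r'_j$ count the nodes removed and created on level $j$. We have $r_0\le3$ and $r'_0\le4$. Moreover, $r_j\le r_{j-1}/2+3$ and $r'_j\le r_j+r'_{j-1}/4+1$. Thus $r_j\le6$ and $r'_j\le10$ on every level.

The nodes to be removed are located by predecessor queries. This set is closed under taking parents, so we can decode all of it top-down before changing anything. Each list has $O(\log n)$ bits and can be cut with shifts. A splice therefore takes $O(h)$ time and makes $O(h)$ calls to Encode.

Codebooks are retired as in Section 5. This is valid because a splice replaces all ancestors of the phrases it replaces, so no node survives a sweep. Each codebook in use now has $Z=O(h\Phi)=O(\Phi\log\log n)$.

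### 6.2 Telescoping the Costs

**Claim 6.1.** *At any moment, let $z$ be the total number of nodes, and let node $v$ have context $x_v$ and item $y_v$. There is a $Q$ as in Lemma 3.1 such that*
$$\sum_v\log\frac1{Q(y_v\mid x_v)}\le nH_k(T)+O(z\log\log n).$$

*Proof.* Let $P$ attain (2). Say that an identifier *ends in* the last $k$ symbols of its string, and that a tuple of states ends in its last entry.

We define weights level by level. For an identifier $y$ of a string $p$, let $W_0(y\mid s)=P(p\mid s)/(2G)$. For $j\ge0$ and $1\le m\le2B$, let
$$M_j(s,s')=\sum_{y\text{ ends in }s'}W_j(y\mid s),\qquad W_{j+1}\big((s_1,\dots,s_m)\mid s_0\big)=\frac1{2B}\prod_{r=1}^mM_j(s_{r-1},s_r).$$
By induction, $\sum_yW_j(y\mid s)=\sum_{s'}M_j(s,s')\le1$. Define
$$Q\big(y\mid(j,s,s')\big)=\frac{W_j(y\mid s)}{M_j(s,s')}$$
if $y$ ends in $s'$ and the denominator is positive, and let $Q=0$ otherwise. In every context, $Q$ sums to at most one.

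For a node $v$, let $W(v)$ and $M(v)$ be the numerator and denominator of $Q(y_v\mid x_v)$. Both are positive by induction, because $P$ gives positive probability to every transition of $T$. For an internal node, $W(v)$ is the product of $M$ over its children, divided by $2B$. All denominators below level $h$ therefore cancel:
$$\prod_vQ(y_v\mid x_v)\ \ge\ (2B)^{-z}\cdot\frac{\prod_{v\text{ on level }0}W(v)}{\prod_{v\text{ on level }h}M(v)}\ \ge\ (2B)^{-z}(2G)^{-z}\,2^{-nH_k(T)}.$$
Taking logarithms proves the claim. ∎

**Total space usage.** Let $z_j$ be the number of nodes on level $j$, over all chunks. Then $z_0=O(\Phi)$ and $z_j\le z_{j-1}/B+N$, so $z_j\le z_0/B^j+2N$. In particular, $z=O(\Phi+hN)$ and $z_h=O(\varepsilon\Phi+N)$. The space has three parts:

- The codewords take $nH_k+O(z\log\log n+h\Phi)$ bits, by Lemma 3.1 and Claim 6.1.
- The endpoints, B-trees, tables and verbatim letters take $O(z\log\log n+n/\log^cn)$ bits.
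- The states on level $h$ take $O(gz_h)=O(\varepsilon g\Phi+gN)$ bits.

Since $\Phi\le nH_k/g+N$ and $\varepsilon\ge\log\log n/\log n$, the sum is $(1+O(\varepsilon))nH_k+O(n/\log^cn)$. This proves Theorem 1.2. ∎

## 7 Lower Bounds

In this section we prove Theorem 1.3 and Corollary 1.4. The notation is independent of Sections 3–6.

The proof uses only that the data structure works on half of the hard inputs. By fixing the coins, it also covers randomized structures that, for each input, meet all their guarantees with probability at least $1/2$.

### 7.1 Storing the Paths of a Forest

Fix positive integers $t$, $m$, $\Lambda$ and $a\le w$. Put
$$d=t+1,\qquad B=\lceil200d^2w/a\rceil,\qquad\Delta=\frac{am}{32d}.$$
Take $m$ complete $B$-ary trees, with roots on level $0$ and leaves on level $t$. Level $j$ has $m_j=mB^j$ nodes. A *labeling* gives each node an $a$-bit label. It has $H$ bits in total, where $amB^t\le H\le2amB^t$. The *path* $\pi_v$ of a leaf $v$ is the concatenation of the $d$ labels from its root to $v$.

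Let $\mathcal Y$ contain at least half of all labelings, and suppose that they are stored in distinct memories of $S<2^{2w}$ cells. A set of cells *pins* $v$ for $Y\in\mathcal Y$ if $\pi_v$ takes at most $\Lambda$ values among the labelings in $\mathcal Y$ whose memories agree with that of $Y$ on those cells. Any superset then pins $v$ as well.

**Lemma 7.1.** *Assume that $a\ge32d(d^2\log B+2\log\Lambda)$. Suppose that every $Y\in\mathcal Y$ has a set $V$ of at most $\Delta/(3w)$ cells with the following property: for at least half of the leaves $v$, there is a set $K_v$ of at most $t$ cells such that $V\cup K_v$ pins $v$. Then $Sw>H+\Delta$.*

*Proof.* Suppose that $Sw\le H+\Delta$, so that $S\le3mB^t$. Write $\Delta_j=am_j/(32d)\ge\Delta$.

**Finding a level that is stored twice.** Fix $Y$, and call the leaves in the hypothesis *good*. For every node $u$ whose subtree has a good leaf, choose one such leaf $r(u)$. Put $V_0=V$, and for $j=0,\dots,t$ let
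$$A_j=\Big(\bigcup_{u\text{ on level }j}K_{r(u)}\Big)\setminus V_j,\qquad V_{j+1}=V_j\cup A_j.$$
Then $|A_j|\le tm_j$ and $|V_j|\le\Delta/(3w)+2tm_j/B$.

The $t+1$ sets $A_j$ are disjoint, so each $K_v$ avoids one of them. Hence some $A_j$ is avoided by $K_v$ for at least $m_t/(2d)$ good leaves $v$. Let $U$ be the set of level-$j$ nodes whose subtrees contain these leaves. Then $|U|\ge m_j/(2d)$.

For each $u\in U$, the set $V_j\cup A_j$ pins a leaf in the subtree of $u$, and so does the complement of $A_j$. Each of these two sets thus leaves at most $\Lambda$ candidates for the label of $u$.

**Counting descriptions.** The *description* of $Y$ consists of $j$ and the following data.

- The set $U$ and, for each $u\in U$, the rank of its label in each of the two candidate lists. There are at most $(1+\Lambda^2)^{m_j}$ choices.
- The addresses in $A_j$. These are at most $tm_j$ out of $S\le3B^t\cdot tm_j$ addresses, so there are at most $(3eB^t)^{tm_j}\le B^{dtm_j}$ choices.
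- The addresses and contents of $V_j$. As a list padded to the maximum length, with $3w$ bits per entry, they take at most $\Delta+6wtm_j/B\le2\Delta_j$ bits.

By the assumption on $a$, the first two items together have at most $2^{\Delta_j}$ choices. So there are at most $2^{3\Delta_j}$ descriptions with a given $j$.

**Counting labelings with one description.** Fix a description. The labels on $U$ are now a function of the contents of $A_j$. They are also a function of the contents of the other cells. For an assignment $\eta$ of labels to $U$, let $\alpha_\eta$ and $\beta_\eta$ be its numbers of preimages under these two functions. Then $(\sum\alpha_\eta)(\sum\beta_\eta)\le2^{Sw}$.

Memories are distinct, so at most $\alpha_\eta\beta_\eta$ labelings with this description extend $\eta$. Trivially, at most $2^{H-a|U|}$ do. We bound the minimum of these two numbers by their geometric mean, and apply Cauchy–Schwarz. The number of labelings with this description is at most
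$$2^{(H-a|U|)/2}\sum_\eta\sqrt{\alpha_\eta\beta_\eta}\ \le\ 2^{(H-a|U|+Sw)/2}\ \le\ 2^{H+\Delta/2-8\Delta_j}.$$

Summing over all descriptions gives $|\mathcal Y|\le d\cdot2^{H-4\Delta}$. Since $\Delta\ge d^2$, this is less than $2^{H-1}$, a contradiction. ∎

### 7.2 The Hard Strings

Let $b$ be as in Theorem 1.3. Set $a=\lfloor b/(20d)\rfloor$, and let $s=da\le b/20$ be the length of a path. Then $B=O(t^3w/b)$, so $B\le\theta^{-O(1)}$ and $\log B=O(\log w)$.

**A code for paths.** We choose an integer $F$ and a map $\mathcal C:\{0,1\}^s\to\{0,1\}^{Fs}$. For part (a), take $F=\Lambda=1$ and let $\mathcal C$ be the identity. For part (b), take
$$p=B^{-(t+2)},\qquad\varphi=\frac{p^{2t}}{32t},\qquad F=\left\lceil\frac8{(p\varphi)^t}\right\rceil=B^{O(t^3)},\qquad\Lambda=\lceil2\log F\rceil.$$
In this case, we require that no $\Lambda+1$ distinct inputs have images under $\mathcal C$ that agree on $4s$ common coordinates. This is list decodability from erasures, as in [Gur03]. A uniformly random map fails with probability at most
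$$\binom{Fs}{4s}\,2^{s(\Lambda+1)}\,2^{-4s\Lambda}\le(eF/4)^{4s}\,2^{-2s\Lambda}<1,$$
so a suitable $\mathcal C$ exists.

In both cases, for large enough $C$, the hypothesis $b\ge Ct^4\log w$ implies $FB^t\le2^s$ and the assumption on $a$ in Lemma 7.1.

**Frames.** Visit the leaves from left to right, and output $F$ *frames* for each. The $i$-th frame of leaf $v$ has a payload of three $s$-bit fields:

1. the number of earlier frames, modulo $FB^t$;
2. the path $\pi_v$;
3. the $i$-th block of $s$ bits of $\mathcal C(\pi_v)$.

The frame consists of $110$ followed by the payload, with a $0$ inserted after each payload bit. Its length is $f=6s+3\le b/2$. The pattern $11$ occurs only at the starts of frames.

Cut the resulting bit stream into symbols of $\lfloor\log\sigma\rfloor$ bits. Let $m=\lfloor n\lfloor\log\sigma\rfloor/(fFB^t)\rfloor$ be the number of whole trees that fit into $n$ symbols. Since $FB^t\le2^s\le n^{1/20}$, we have $m\ge n^{0.9}$. For a labeling $Y$ of $m$ trees, append one tree whose labels are all zero, and let $T_Y$ be the first $n$ symbols of the stream. The string $T_Y$ determines $Y$.

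**Claim 7.2.** *For every $Y$, we have $nH_k(T_Y)\le H+H/m$.*

*Proof.* Consider the stream of an infinite sequence of trees with independent uniform labels. In any prefix of at least $b$ bits, the last $b\ge2f$ bits contain the last complete frame and the current partial frame. The pattern $11$ locates both.

The counter in the complete frame tells us whether the next frame belongs to the same leaf and, if not, on which levels the path changes. The labels on those levels are independent of all earlier frames. Hence the conditional distribution of the rest of the stream, given the prefix, is a function of the last $b$ bits alone.

These conditional distributions define an order-$k$ model. Under it, the cost of $T_Y$ in (2) is at most $\log(1/q)$, where $q$ is the probability that the stream begins with $T_Y$. Prescribing the labels of $m+1$ trees forces this event, so $q\ge2^{-H-H/m}$. ∎

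### 7.3 From Queries to Pinned Paths

*Proof of Theorem 1.3.* We may assume that $\varepsilon\le1$ and $R\le n\log\sigma$. Let $\mathcal Y$ be the set of labelings $Y$ for which the data structure works on $T_Y$. By Claim 7.2, their memories can all be padded to
$$S=\left\lceil\frac{(1+\varepsilon)(H+H/m)+R}{w}\right\rceil<2^{2w}$$
cells. These memories are distinct. We show that $Sw>H+\Delta$ in both parts of the theorem.

**Part (a).** A frame lies within $k+1$ consecutive symbols. Let $K_v$ be the set of cells probed when reading the frame of $v$. Any memory that agrees on $K_v$ gives the same answer, so $K_v$ pins $v$. Lemma 7.1 applies with $V=\emptyset$.

**Part (b).** A single query may now reveal only one bit of a path. We show that many queries on the same path can be answered together. The argument combines cell sampling [PTW10] with the kernel-finding step used in sunflower lemmas [ALWZ21]. Sunflowers and codes were earlier used for succinct lower bounds by Gál and Miltersen [GM07].

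Suppose that $Sw\le H+\Delta\le3amB^t$. Fix $Y\in\mathcal Y$, and put each cell into $V$ independently with probability $p$. With probability at least $1/2$,
$$|V|\le2pS\le\frac{6am}{B^2w}\le\frac{\Delta}{3w}.$$

Fix a leaf $v$. For $i\in[Fs]$, let $\Pi_i$ be the set of cells probed when reading the symbol that holds bit $i$ of $\mathcal C(\pi_v)$. Choose an inclusion-maximal set $K_v$ that is contained in $\Pi_i$ for at least $\varphi^{|K_v|}Fs$ indices $i$. The empty set qualifies, so $K_v$ exists, and $|K_v|\le t$. Let $I=\{i:K_v\subseteq\Pi_i\}$. By maximality, each cell outside $K_v$ lies in $\Pi_i$ for fewer than $\varphi|I|$ indices $i\in I$.

Let $Z$ count the indices $i\in I$ with $\Pi_i\subseteq V\cup K_v$. Then $\mathbb E[Z]\ge p^t|I|$. Two of these events are independent unless their sets share a cell outside $K_v$, so $\operatorname{Var}[Z]\le t\varphi|I|^2$. By Chebyshev's inequality, except with probability at most $4t\varphi/p^{2t}=1/8$,
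$$Z\ge p^t|I|/2\ge(p\varphi)^tFs/2\ge4s.$$
In that case, the contents of $V\cup K_v$ determine $4s$ coordinates of $\mathcal C(\pi_v)$. By the choice of $\mathcal C$, this set pins $v$.

By Markov's inequality, more than half of the leaves fail with probability at most $1/4$. So some $V$ meets both requirements of Lemma 7.1. This holds for every $Y\in\mathcal Y$, and the lemma contradicts $Sw\le H+\Delta$.

**Completing the calculation.** In both parts, $Sw>H+\Delta$ gives
$$2\varepsilon H+R+H/m+w>\Delta.$$
Here $H/m+w\le2aB^t+w\le n^{0.1}$, while $\Delta\ge m\ge n^{0.9}$. Therefore
$$2\varepsilon H+R\ \ge\ \frac\Delta2\ \ge\ \frac H{128\,dB^t}.$$
Since $B\le\theta^{-O(1)}$, either $\varepsilon\ge\theta^{O(t)}$ or $R\ge\theta^{O(t)}H$. Finally, $H\ge amB^t=\Omega(n\log\sigma/(tF))$. Substituting $F=1$ proves (a), and substituting $F\le\theta^{-O(t^3)}$ proves (b). ∎

*Proof of Corollary 1.4.* (i) If $k=o(\log_\sigma n)$, apply Theorem 1.1. Otherwise, $k\log\sigma=\Omega(\log n)$ for infinitely many $n$. Decreasing $k$ only weakens the space guarantee, so we may assume that $\Omega(\log n)\le b\le\log n$. For constant $t$, we then have $\theta=\Omega(1)$. Theorem 1.3(b) with $\varepsilon=0$ gives $R=\Omega(n\log\sigma)$.

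(ii) Let $t\ge1$ be the number of probes needed to retrieve $k+1$ consecutive symbols, which takes $O(1)$ reads. If $b\le(\log\log n)^6$, then $\log\rho=\Omega(\log\log n)$ and the claimed bound is $\Omega(1)$. If $t\ge\log(1/\varepsilon)$, the bound is also immediate. Otherwise $t<\log(1/\varepsilon)\le\log\log n$, and Theorem 1.3(a) applies. It gives $\theta^{Ct}=O(\varepsilon)$, where $\log(1/\theta)=O(\log\rho+\log\log(1/\varepsilon))$. Solving for $t$ proves the claim. ∎
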